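\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spn}{\mathrm{Sp}_{n,p}}
\newcommand{\SpK}{\mathrm{Sp}_{K(n)}}
\newcommand{\Mn}{\mathcal{M}_{n,p}}
\newcommand{\Fr}{\mathrm{Fr}_{n,p}}
\newcommand{\Frt}{\mathrm{Fr}_{n,p}^{I_n\text{-tors}}}
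\newcommand{\Frc}{\mathrm{Fr}_{n,p}^{I_n\text{-comp}}}
\newcommand{\Comod}{\mathrm{Comod}_{E_*E}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Mat}{\mathrm{Mat}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\coker}{coker}

\title{A short proof of monochromatic algebraicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Aamb\o's theorem that $K(n)$-local spectra and derived $I_n$-complete periodic $E_*E$-comodules have equivalent homotopy $k$-categories when $k=2p-2-n^2-n>0$. We do not assume Franke's algebraicity theorem. The equivalence comes from one pullback of spectral categories and an induction on the length of injective resolutions.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a prime $p$ and a height $n$, with associated Morava theories $E$ and $K(n)$. When $p$ is large compared to $n$, the $\infty$-category $\Spn$ of $E$-local spectra is close to an algebraic one, the derived $\infty$-category $\Fr$ of periodic complexes of $E_*E$-comodules. The two are not equivalent for $n>0$. They do, however, have the same homotopy $k$-category $h_k$, obtained by $(k-1)$-truncating the mapping spaces, for a range of $k$.

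Results of this kind begin with Bousfield's work at height one \cite{Bou85}. Franke \cite{Fra96} proposed an equivalence of homotopy categories for $2p-2>n^2+n$, as a case of a general statement about homology theories. His argument had a gap, found by Patchkoria \cite{Pat12}. Pstr\k{a}gowski \cite{Pst21} obtained the equivalence for $p>n^2+n+1$. Patchkoria and Pstr\k{a}gowski \cite{PP21} then proved Franke's general statement, and with it $h_k\Spn\simeq h_k\Fr$ for $k=2p-2-n^2-n>0$. Barkan \cite{Bar23} gave a symmetric monoidal equivalence in a smaller range. These three proofs all use Goerss--Hopkins obstruction theory in a deformation of $\Spn$.

For the $\infty$-category $\SpK$ of $K(n)$-local spectra, the algebraic counterpart is the subcategory $\Frc\subseteq\Fr$ of derived $I_n$-complete objects. Barthel, Schlank and Stapleton \cite{BSS21} compared the two as $p\to\infty$, and Aamb\o{} \cite{Aam25} compared them at a finite prime.

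\subsection*{Statement of results}

Our purpose is to give a simpler proof of Aamb\o's theorem.\footnote{The body of the arXiv version of \cite{Aam25} restates Theorem A with $2p-2-n^2$ in place of $2p-2-n^2-n$. This appears to be left over from an earlier version: both the introduction and the proof there have the bound used here.}

\begin{introthm}[Theorem \ref{thm:main}]\label{thm:A}
Let $p$ be a prime and $n\geq 0$. If $k=2p-2-n^2-n>0$, then $h_k\SpK\simeq h_k\Frc$.
\end{introthm}

The same argument gives his result for the category $\Mn$ of monochromatic spectra.

\begin{introthm}[Theorem \ref{thm:main}]\label{thm:B}
For the same $p$, $n$ and $k$, there is an equivalence $h_k\Mn\simeq h_k\Frt$.
\end{introthm}

Aamb\o{} applies the theorem of \cite{PP21} to the abelian category of torsion comodules. For this he lifts its injectives, splits it, and computes its cohomological dimension. He then identifies its periodic derived category with $\Frt$ by a Barr--Beck theorem for localizing ideals, and reaches complete objects by local duality.

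We need none of these steps. In both $\Spn$ and $\Fr$, the complete objects form the double right orthogonal of the objects with torsion homology. Hence any equivalence $h_k\Spn\simeq h_k\Fr$ that preserves homology restricts to the equivalences we want. Such an equivalence is provided by the following form of Franke's theorem.

\begin{introthm}[Theorem \ref{thm:franke}]\label{thm:C}
Let $H\colon\cC\to\A$ and $H'\colon\cC'\to\A$ be conservative adapted homology theories. Suppose that $\A$ has a splitting of order $N$ and that all its objects have injective dimension at most $d<N$. Then there is an equivalence $\Phi\colon h_{N-d}\,\cC\to h_{N-d}\,\cC'$ with $H'\Phi\cong H$.
\end{introthm}

The existence of this equivalence is due to Patchkoria and Pstr\k{a}gowski \cite[7.56]{PP21}, and compatibility with homology is implicit in their construction. Their proof builds a derived $\infty$-category of $H$, monad structures on the cofibers of the powers of $\tau$, and a Goerss--Hopkins tower. We prove Theorem \ref{thm:C} directly, in two lemmas. The first shows that $h_{N-d}\,\cC$ can be rebuilt from any connective approximation to the injectives of $\cC$ that is correct in degrees below $N$. The second constructs, as a pullback, one approximation that serves for both $\cC$ and $\cC'$. Thus no algebraicity theorem or obstruction theory is used in this paper. The chromatic results that we quote are listed in Section \ref{sec:model}.

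Several ideas come from earlier work. The use of splittings and injective lifts is due to Bousfield and Franke, and the comparison by a zig-zag of $h_k$-equivalences is Pstr\k{a}gowski's. That a splitting makes the injectives algebraic in a range is central to \cite[\S7]{PP21}. The $t$-structure with which we prove this is a relative of the diagonal $t$-structure on filtered spectra used in \cite{Bar23}. Our resolutions are weight filtrations in the sense of Bondarko \cite{Bon10}; see also \cite{Sos19}.

\subsection*{Overview of the paper}

Section \ref{sec:model} describes torsion and complete objects in terms of homology. Section \ref{sec:exotic} proves Theorem \ref{thm:C}, and Section \ref{sec:main} deduces Theorems \ref{thm:A} and \ref{thm:B}.

\section{The algebraic model}\label{sec:model}

In this section we define the categories to be compared and identify their torsion and complete objects.

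\subsection*{Conventions and classical input}

In a stable $\infty$-category, $\map(X,Y)$ is the mapping spectrum and $[X,Y]_i=[\Sigma^iX,Y]$ is its $i$th homotopy group. For a full subcategory $\cT$, let $\cT^\perp$ consist of the $Y$ with $[X,Y]=0$ for all $X\in\cT$. If $\cT$ is closed under $\Sigma^{\pm1}$, then so is $\cT^\perp$, and the condition is the same as $\map(X,Y)\simeq0$ for all $X\in\cT$.

We allow $E$ to be any $p$-local Landweber exact ring spectrum of height $n$, such as Johnson--Wilson theory $E(n)$ or Lubin--Tate theory $E_n$. We write $L_n$ for $E$-localization and put $E(-1)=0$ and $L_{-1}=0$. Let $v_0=p$ and $I_n=(v_0,\dots,v_{n-1})$. A graded comodule $M\in\Comod$ is \emph{torsion} if each element is killed by a power of $I_n$, or equivalently if $v_i^{-1}M=0$ for all $i<n$. We use the following facts.
\begin{enumerate}
\item[(F1)] A $p$-local Landweber exact theory of height $i$ has the Bousfield class of $K(0)\vee\dots\vee K(i)$ \cite[1.12]{Hov95}, and $L_i$ is smashing \cite[7.5.6]{Rav92}.
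\item[(F2)] Up to an equivalence respecting the shift, $\Comod$ depends only on $p$ and $n$ \cite[Theorem C]{HS05}.
\item[(F3)] Every injective comodule is isomorphic to $E_*Y$ for an $E$-local spectrum $Y$ such that $[X,Y]\to\Hom_{E_*E}(E_*X,E_*Y)$ is bijective for all $X$. This is the consequence of Brown representability that underlies the modified Adams spectral sequence \cite[\S1]{Dev97}.
\item[(F4)] If $p>n+1$, every comodule has injective dimension at most $n^2+n$ \cite{Fra96}, \cite[\S2]{Pst21}.
\end{enumerate}

\subsection{Periodic complexes}

A periodic complex of comodules is determined by one term and one differential. It is therefore the same as a \emph{differential comodule}: a graded comodule with a square-zero comodule endomorphism that lowers degree by one. Inverting the quasi-isomorphisms gives the presentable stable $\infty$-category $\Fr$, with its homology functor $H_*\colon\Fr\to\Comod$. It is symmetric monoidal under the derived tensor product $\otimes$, which on underlying differential $E_*$-modules is the usual $\otimes^{\mathbb L}_{E_*}$; see \cite{BR11} and \cite[\S3]{Pst21}. We regard a comodule as an object of $\Fr$ with zero differential.

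\begin{definition}\label{def:complete}
As in \cite{BSS21,Aam25}, let $\Frt$ be the localizing tensor ideal of $\Fr$ generated by $E_*/I_n$, and let $\Frc=(\Frt)^{\perp\perp}$. Let $\Mn\subseteq\Spn$ consist of the $X$ with $L_{n-1}X\simeq0$.
\end{definition}

\subsection{Torsion and complete objects}

The next two lemmas are known in substance; compare \cite[3.7]{BHV20} and \cite[\S4]{Aam25}. We include direct proofs.

\begin{lemma}\label{lem:alg}
An object $X\in\Fr$ lies in $\Frt$ if and only if $H_*X$ is torsion.
\end{lemma}

\begin{proof}
The objects with torsion homology form a localizing subcategory. It contains every $E_*/I_n\otimes X$, so it contains $\Frt$.

Conversely, a comodule $M$ killed by $I_n$ lies in $\Frt$, because the map from the derived to the ordinary tensor product makes $M$ a retract of $E_*/I_n\otimes M$. Filtering by the annihilators of the powers of $I_n$, we see that every torsion comodule lies in $\Frt$. Now take the short exact sequences of comodules
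\[
0\longrightarrow Q_i\longrightarrow v_i^{-1}Q_i\longrightarrow Q_{i+1}\longrightarrow0,
\qquad Q_i=E_*/(v_0^\infty,\dots,v_{i-1}^\infty),
\]
which make up the chromatic resolution \cite[\S5.1]{Rav86}. If $H_*X$ is torsion and $i<n$, then the differential module $v_i^{-1}X$ is acyclic, so $v_i^{-1}Q_i\otimes X\simeq0$. Hence $X\simeq Q_0\otimes X\simeq\Sigma^{-n}Q_n\otimes X$. This lies in $\Frt$ since $Q_n$ is torsion.
\end{proof}

\begin{lemma}\label{lem:top}
An object $X\in\Spn$ lies in $\Mn$ if and only if $E_*X$ is torsion. Moreover, $\SpK=\Mn^{\perp\perp}$ inside $\Spn$.
\end{lemma}

\begin{proof}
For $i<n$ the theory $v_i^{-1}E$ is Landweber exact of height $i$. By (F1), both conditions on $X$ therefore say that $K(i)_*X=0$ for all $i<n$.

Let $D$ be $E(n-1)$ or $K(n)$. By (F1), every $D$-local spectrum is $E$-local and $L_n$ preserves $D$-acyclic spectra. So the $D$-local spectra form the right orthogonal of the $D$-acyclic objects inside $\Spn$. In particular $\Mn^\perp=\Sp_{n-1,p}$, and it remains to show that $\Sp_{n-1,p}$ consists of the $K(n)$-acyclic objects of $\Spn$. As $L_{n-1}$ is smashing, $K(n)\otimes L_{n-1}X\simeq L_{n-1}K(n)\otimes X\simeq0$. Conversely, if $X\in\Spn$ is $K(n)$-acyclic, then $X\to L_{n-1}X$ is a $K(i)$-equivalence for all $i\leq n$, and hence an equivalence.
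\end{proof}

\section{Exotic equivalences}\label{sec:exotic}

We now prove Theorem \ref{thm:C}. Throughout, $\A$ is an abelian category with enough injectives and an autoequivalence $[1]$.

\subsection{Adapted homology theories}

The terminology is that of \cite{PP21}.

\begin{definition}
A \emph{homology theory} on a stable $\infty$-category $\cC$ is an additive functor $H\colon\cC\to\A$ that sends cofiber sequences to sequences exact in the middle, together with a natural isomorphism $H\Sigma X\cong(HX)[1]$. It is \emph{conservative} if it reflects equivalences. An object $Y$ is \emph{$H$-injective} if $HY$ is injective and $[X,Y]\to\Hom(HX,HY)$ is bijective for all $X$. The theory is \emph{adapted} if every injective of $\A$ is isomorphic to $HY$ for some $H$-injective $Y$.
\end{definition}

For $H$-injective $Y$ and all $i\in\Z$ we thus have
\begin{equation}\label{eq:inj}
[X,Y]_i\cong\Hom((HX)[i],HY).
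\end{equation}

\begin{definition}
A \emph{splitting of order $N$} of $\A$ is a family of Serre subcategories $\A_w$, for $w\in\Z/N$, such that $\A_w[1]\subseteq\A_{w+1}$ and the direct sum $\prod_w\A_w\to\A$ is an equivalence. Objects of $\A_w$ are \emph{pure of weight $w$}.
\end{definition}

\begin{example}\label{ex:chromatic}
The Hopf algebroid of $E(n)$ lies in degrees divisible by $2p-2$, so its comodules split according to degree modulo $2p-2$. By (F2), $\Comod$ has a splitting of order $2p-2$ for any $E$.

The homology theory $E_*\colon\Spn\to\Comod$ is conservative by definition and adapted by (F3). The theory $H_*\colon\Fr\to\Comod$ is also conservative by definition. If $J$ is an injective comodule, exactness of $\Hom(-,J)$ identifies the chain homotopy classes of maps $X\to J$ with $\Hom(H_*X,J)$. This functor of $X$ inverts quasi-isomorphisms, so it also computes $[X,J]$ in $\Fr$. Hence $H_*$ is adapted.
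\end{example}

\subsection{Resolutions}

Let $H\colon\cC\to\A$ be a conservative adapted homology theory and let $N\geq1$.

\begin{definition}\label{def:approx}
A \emph{connective pair} $(\cS,\cJ)$ is a stable $\infty$-category $\cS$ with a full subcategory $\cJ$ such that $[I,J]_i=0$ for all $I,J\in\cJ$ and $i<0$. An exact functor $F\colon\cS\to\cC$ is an \emph{$N$-approximation} if
\begin{enumerate}
\item[(a)] $FJ$ is $H$-injective for all $J\in\cJ$, and every injective of $\A$ is isomorphic to some $HFJ$;
\item[(b)] $F\colon[I,J]_i\to[FI,FJ]_i$ is bijective for all $I,J\in\cJ$ and $0\leq i<N$.
\end{enumerate}
\end{definition}

\begin{definition}
Let $(\cS,\cJ)$ be a connective pair. A map $f\colon I\to Z$ in $\cS$ is \emph{admissible} if $I\in\cJ$ and $f^*\colon[Z,J]\to[I,J]$ is injective for all $J\in\cJ$. Put $\cR_0=\cJ$, and let $\cR_r\subseteq\cS$ be the full subcategory of fibers of admissible maps $I\to Z$ with $Z\in\cR_{r-1}$.
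\end{definition}

The objects of $\cR_r$ play the role of injective resolutions of length $r$. Their definition does not involve $\cC$ or $F$.

\begin{lemma}\label{lem:res}
Let $F\colon\cS\to\cC$ be an $N$-approximation and let $r,s\geq0$.
\begin{enumerate}
\item[(1)] For $X\in\cR_s$ and $J\in\cJ$, the group $[X,J]_i$ vanishes for $i<0$, and $F\colon[X,J]_i\to[FX,FJ]_i$ is bijective for $0\leq i<N$.
\item[(2)] For $X\in\cR_s$ and $Y\in\cR_r$, the map $F\colon[X,Y]_i\to[FX,FY]_i$ is bijective for $0\leq i<N-r$.
\item[(3)] If $C\in\cC$ and $HC$ has injective dimension at most $r<N$, then $C\simeq FY$ for some $Y\in\cR_r$.
\end{enumerate}
In particular, if all objects of $\A$ have injective dimension at most $d<N$, then $F$ induces an equivalence $h_{N-d}\,\cR_d\simeq h_{N-d}\,\cC$.
\end{lemma}

\begin{proof}
Suppose that the conclusion of (1) holds for an object $Z$, and let $f\colon I\to Z$ be a map with $I\in\cJ$. Then $f^*\colon[Z,J]\to[I,J]$ is identified with $\Hom(HFZ,HFJ)\to\Hom(HFI,HFJ)$. Since $\A$ has enough injectives, (a) gives
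\begin{equation}\label{eq:adm}
f\text{ is admissible}\iff HFf\text{ is an epimorphism}.
\end{equation}

\emph{Part (1).} We use induction on $s$, the case $s=0$ holding by assumption. Let $X$ be the fiber of an admissible $f\colon I\to Z$ with $Z\in\cR_{s-1}$. By \eqref{eq:inj} and \eqref{eq:adm}, the map $[FZ,FJ]_i\to[FI,FJ]_i$ is injective for all $i$. By induction, $[Z,J]_i\to[I,J]_i$ is then injective for all $i<N$; for negative $i$ its source is zero. For $i<N$ the long exact sequences therefore give
\[
[X,J]_i=\coker\bigl([Z,J]_i\to[I,J]_i\bigr),\qquad
[FX,FJ]_i=\coker\bigl([FZ,FJ]_i\to[FI,FJ]_i\bigr).
\]
The claim for $X$ now follows from the claims for $I$ and $Z$.

\emph{Part (2).} We use induction on $r$, the case $r=0$ being part (1). Let $Y$ be the fiber of $I\to Z$ with $I\in\cJ$ and $Z\in\cR_{r-1}$, and consider the exact sequence
\[
[X,I]_{i+1}\longrightarrow[X,Z]_{i+1}\longrightarrow[X,Y]_i\longrightarrow[X,I]_i\longrightarrow[X,Z]_i.
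\]
If $0\leq i<N-r$, then $i+1<N-(r-1)$, so $F$ is bijective on the four outer terms. The five lemma applies.

\emph{Part (3).} By (a), there are $I\in\cJ$ and a map $C\to FI$ which is a monomorphism on homology. If $r=0$ we can take it to be an isomorphism on homology, and then $C\simeq FI$ by conservativity. If $r>0$, its cofiber has homology $HFI/HC$, of injective dimension at most $r-1$. By induction this cofiber is $FZ$ for some $Z\in\cR_{r-1}$. By part (2), the map $FI\to FZ$ is homotopic to $Ff$ for some $f\colon I\to Z$, and $f$ is admissible by \eqref{eq:adm}. Its fiber $Y$ lies in $\cR_r$, and $FY\simeq C$.

For the last statement, $F\colon\cR_d\to\cC$ is essentially surjective by part (3). On mapping spaces it induces infinite loop maps, which are equivalences after $(N-d-1)$-truncation by part (2).
\end{proof}

\subsection{A common approximation}

The splitting is used only in the following lemma.

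\begin{lemma}\label{lem:common}
Let $H\colon\cC\to\A$ and $H'\colon\cC'\to\A$ be conservative adapted homology theories, and suppose that $\A$ has a splitting of order $N$. Then there is a connective pair $(\cS,\cJ)$ with $N$-approximations $F\colon\cS\to\cC$ and $F'\colon\cS\to\cC'$ such that $HF|_{\cJ}\cong H'F'|_{\cJ}$.
\end{lemma}

\begin{proof}
After enlarging the universe we may assume that $\A$, $\cC$ and $\cC'$ are small. Let $O$ be the set of nonzero pure injectives of $\A$, and write $w(I)$ for the weight of $I\in O$. Let $\delta(I,J)\in\{0,\dots,N-1\}$ be the least nonnegative representative of $w(J)-w(I)$. Then
\begin{equation}\label{eq:triangle}
\delta(I,I)=0,\qquad\delta(I,K)\leq\delta(I,J)+\delta(J,K).
\end{equation}

\emph{Step 1: the spectral categories of pure injectives.} This step is standard Morita theory, as in \cite{SS03}. Let $\Sp^O$ be the $\infty$-category of $O$-indexed families of spectra, and let $e_J$ be the sphere placed at $J$. Let $\Mat$ be the monoidal $\infty$-category of colimit-preserving endofunctors of $\Sp^O$. An object $M\in\Mat$ is the same as a matrix of spectra $M(I,J)=(Me_J)_I$. The unit is the diagonal matrix of spheres, and
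\[
(MM')(I,K)\simeq\bigoplus_{J\in O}M(I,J)\otimes M'(J,K).
\]
An associative algebra $B$ in $\Mat$, that is, a spectral category with object set $O$, has a stable $\infty$-category $\Mod_B$ of left modules in $\Sp^O$. The free modules satisfy $\map(Be_I,Be_J)\simeq B(I,J)$. Extension of scalars along an algebra map $B\to B'$ sends $Be_I$ to $B'e_I$, and acts on these mapping spectra by the given maps $B(I,J)\to B'(I,J)$.

For each $I\in O$, choose an $H$-injective $\bar I\in\cC$ and an isomorphism $H\bar I\cong I$. Let $\cD\subseteq\Ind(\cC)$ be the localizing subcategory generated by the compact objects $\bar I$. The functor $(\map(\bar I,-))_I\colon\cD\to\Sp^O$ is conservative, preserves colimits, and has a left adjoint sending $e_I$ to $\bar I$. Its monad is an algebra $P$ in $\Mat$, with entries $P(I,J)=\map(\bar I,\bar J)$ and multiplication given by composition. By \cite[4.7.3.5]{HA} we have $\Mod_P\simeq\cD$, with $Pe_I$ corresponding to $\bar I$. Formula \eqref{eq:inj} gives
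\begin{equation}\label{eq:homotopy}
\pi_iP(I,J)\cong\Hom(I[i],J)\qquad(i\geq0).
\end{equation}
Under this isomorphism the units are the identity maps, and the product of $f\colon I[i]\to J$ and $g\colon J[j]\to K$ is $g\circ f[j]$. By the splitting, the group \eqref{eq:homotopy} vanishes unless $i\equiv\delta(I,J)$ modulo $N$. In the same way, $\cC'$ gives an algebra $P'$ whose homotopy groups have the same description.

\emph{Step 2: the pullback.} Give $\Mat$ the entrywise $t$-structure in which $M$ is connective when each $M(I,J)$ is $\delta(I,J)$-connective. By \eqref{eq:triangle}, the unit is connective and a product of two connective matrices is connective. Hence the connective cover $\widetilde P$ of $P$ and its truncation $P^\heartsuit$ to the heart are algebras, and
\[
P\longleftarrow\widetilde P\longrightarrow P^\heartsuit
\]
are algebra maps \cite[\S2.2.1]{HA}. Writing $\delta=\delta(I,J)$, their $(I,J)$-entries are
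\[
P(I,J)\longleftarrow\tau_{\geq\delta}P(I,J)\longrightarrow\tau_{\leq\delta}\tau_{\geq\delta}P(I,J).
\]
The heart is an ordinary monoidal category, whose objects are matrices of abelian groups. An algebra in it is determined by these groups, the units and the products. So \eqref{eq:homotopy} gives an isomorphism of algebras $P^\heartsuit\cong(P')^\heartsuit$, and we can form the pullback of algebras
\[
G=\widetilde P\times_{P^\heartsuit}\widetilde{P'}.
\]
It is computed entrywise, so the fiber of $G(I,J)\to P^\heartsuit(I,J)$ is $\tau_{>\delta}P(I,J)\times\tau_{>\delta}P'(I,J)$. This is $(\delta+N)$-connective. It follows that $G(I,J)$ is a connective spectrum and that
\begin{equation}\label{eq:span}
\pi_iP(I,J)\xleftarrow{\ \cong\ }\pi_iG(I,J)\xrightarrow{\ \cong\ }\pi_iP'(I,J)\qquad\text{for }0\leq i<N.
\end{equation}
Indeed, all three groups vanish if $i\neq\delta$, and if $i=\delta$ both maps are the identity of $\Hom(I[\delta],J)$.

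\emph{Step 3: the approximations.} Let $\cJ\subseteq\Mod_G$ consist of the finite sums of the modules $Ge_I$, and let $\cS$ be the stable subcategory that they generate. This is a connective pair. Extension of scalars along $G\to P$ is an exact functor $\Mod_G\to\cD$ sending $Ge_I$ to $\bar I$, so it restricts to an exact functor $F\colon\cS\to\cC$. Likewise $G\to P'$ gives $F'\colon\cS\to\cC'$.

Both functors satisfy condition (a) of Definition \ref{def:approx}, since every injective is a finite sum of pure ones. Condition (b) is \eqref{eq:span}. Finally, $HF$ and $H'F'$ both send $Ge_I$ to $I$. They agree on maps between these objects, because \eqref{eq:span} is compatible with \eqref{eq:homotopy}. By additivity they are isomorphic on $\cJ$.
\end{proof}

\begin{theorem}[Theorem \ref{thm:C}]\label{thm:franke}
Let $H\colon\cC\to\A$ and $H'\colon\cC'\to\A$ be conservative adapted homology theories. Suppose that $\A$ has a splitting of order $N$ and that all its objects have injective dimension at most $d<N$. Then there is an equivalence $\Phi\colon h_{N-d}\,\cC\to h_{N-d}\,\cC'$ with $H'\Phi\cong H$.
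\end{theorem}

\begin{proof}
Take $F$ and $F'$ from Lemma \ref{lem:common}. By Lemma \ref{lem:res} they induce equivalences
\[
h_{N-d}\,\cC\xleftarrow{\ \simeq\ }h_{N-d}\,\cR_d\xrightarrow{\ \simeq\ }h_{N-d}\,\cC',
\]
and we let $\Phi$ be the resulting composite. By Lemma \ref{lem:res}(1) there are isomorphisms
\[
\Hom(HFX,HFJ)\cong[X,J]\cong\Hom(H'F'X,H'F'J)\cong\Hom(H'F'X,HFJ),
\]
natural in $X\in\cR_d$ and $J\in\cJ$. By (a) and (b), $HF$ identifies the homotopy category of $\cJ$ with the category $\A^{\mathrm{inj}}$ of injectives. The functor $M\mapsto\Hom(M,-)|_{\A^{\mathrm{inj}}}$ is fully faithful on $\A^{\mathrm{op}}$, since every $M$ is the kernel of a map of injectives. Hence $HFX\cong H'F'X$ naturally in $X$.
\end{proof}

\section{Algebraicity for monochromatic categories}\label{sec:main}

It remains to apply Theorem \ref{thm:franke} to $E$-local spectra and restrict.

\begin{theorem}[Theorems \ref{thm:A} and \ref{thm:B}]\label{thm:main}
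Let $p$ be a prime and $n\geq0$, and suppose that $k=2p-2-n^2-n>0$. Then there is an equivalence $\Phi\colon h_k\Spn\to h_k\Fr$ which restricts to equivalences
\[
h_k\Mn\simeq h_k\Frt\qquad\text{and}\qquad h_k\SpK\simeq h_k\Frc.
\]
\end{theorem}

\begin{proof}
Since $2p-2>n^2+n\geq2n$, we have $p>n+1$. By (F4) and Example \ref{ex:chromatic}, Theorem \ref{thm:franke} applies with $N=2p-2$ and $d=n^2+n$. It gives an equivalence $\Phi$ with $H_*\Phi X\cong E_*X$.

By Lemmas \ref{lem:alg} and \ref{lem:top}, we have $X\in\Mn$ if and only if $\Phi X\in\Frt$. Right orthogonals depend only on the homotopy category, and $k\geq1$, so $\Phi$ also matches the double right orthogonals of these subcategories. These are $\SpK$ and $\Frc$, by Lemma \ref{lem:top} and Definition \ref{def:complete}. The theorem follows, because the homotopy $k$-category of a full subcategory is the corresponding full subcategory of the homotopy $k$-category.
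\end{proof}

\begin{remark}
By construction, the $K(n)$-local equivalence commutes with the inclusions into $h_k\Spn$ and $h_k\Fr$. Passing to left adjoints, $\Phi$ carries $K(n)$-localization to derived $I_n$-completion. The analogous compatibility as $p\to\infty$ is proved in \cite{BSS21}.
\end{remark}

\end{document}
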